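\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On the existence of uniformly bounded tilings of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the following question cannot be answered in the affirmative in ZFC: ``Can every Banach space be tiled by convex bodies with uniformly bounded diameters?'' Assume that the continuum hypothesis fails and that some set of reals of cardinality $\aleph_1$ is not meagre. We construct a Banach space of density $\aleph_1$ in which every convex tiling of the unit ball has a tile of diameter 2. This space has no uniformly bounded tiling, hence no normal tiling, and the same holds for a $C(K)$ space.

We also prove in ZFC that uniformly bounded tilings exist in every Banach space with a large enough biorthogonal system of a suitable kind. It follows that, for the spaces of density $\aleph_1$ containing $\ell_1(\omega_1)$, the question is undecidable.
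\end{abstract}

\bigskip

{\it 2020 Mathematics Subject Classification}: 46B20, 46B26, 52A07, 03E35.

\medskip

{\it Key words and phrases}: tilings of Banach spaces, normal tilings, convex bodies, non-meagre sets.

\section{Introduction, notation, main statements}

A {\it convex body} in a Banach space $X$ is a closed convex set with nonempty interior. Such a set is the closure of its interior. A {\it tiling} of $X$, or of a convex body in $X$, is a family of convex bodies ({\it tiles}) with pairwise disjoint interiors whose union is that space or that body. A tiling is {\it uniformly bounded} if the diameters of its tiles have a finite supremum. It is {\it normal} if, in addition, there is $r>0$ such that every tile contains a ball of radius $r$. The existence of such tilings does not depend on the choice of an equivalent norm.

\medskip

The study of tilings in infinite dimensions goes back to V. Klee \cite{K1,K2}, who found normal tilings of $\ell_1(\kappa)$ and $\ell_2(\kappa)$ for $\kappa^{\aleph_0}=\kappa$; see \cite{DRS} for lattice versions. V. P. Fonf, A. Pezzotta and C. Zanco \cite{FPZ} proved that every normed space has a tiling by bounded tiles that all contain a ball of a fixed radius. A. Marchese and C. Zanco \cite{MZ}, answering a question of H. H. Corson \cite{C}, proved that every Banach space has a tiling by bounded tiles in which no point lies in three tiles. In both constructions the diameters of the tiles are unbounded.

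Uniform upper bounds have been obtained for particular classes of spaces. Fonf and J. Lindenstrauss \cite[Prop.~2.8]{FL} obtained them in spaces with the Radon--Nikod\'ym property, and the closing remark of \cite{MZ} indicates how to combine the two constructions in such spaces. D. Preiss \cite{P} constructed a normal tiling of $\ell_2$. R. Deville and M. Garc\'{\i}a-Bravo \cite{DG} showed that bounded convex bodies in uniformly convex spaces have normal tilings with arbitrarily small tiles. Deville and M. Jim\'enez-Sevilla \cite{DJ} obtained normal tilings of all separable spaces, with starshaped tiles in place of convex ones.

\medskip

These results leave two questions about general spaces. Does every Banach space have a normal tiling? Does it at least have a uniformly bounded one? We know of no earlier example of a space that lacks either. We show that both answers are negative under the hypothesis
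\[
\mbox{(H)}\qquad \aleph_1<\cc,\ \mbox{ and there is a non-meagre set of reals of cardinality } \aleph_1 .
\]
Here $\cc$ is the cardinality of the continuum. Hypothesis (H) is consistent with ZFC: it holds, for instance, in the Cohen model and in the Sacks model (see \cite{BJ}).

\bigskip

{\bf Theorem 1} \ {\it Assume {\rm (H)}. There is a Banach space $X$ of density $\aleph_1$ with the following property: whenever the unit ball of $X$ is covered by convex bodies with pairwise disjoint interiors, one of these bodies has diameter at least $2$.

The space $X$ is a closed subalgebra of $\ell_\infty(\omega_1)$ and contains $\ell_1(\omega_1)$.}

\bigskip

The constant 2 is sharp, since the ball covers itself.

\bigskip

{\bf Corollary 1} \ {\it Assume {\rm (H)}. There is a Banach space of density $\aleph_1$ that has no uniformly bounded tiling. In particular it has no normal tiling and no tiling by translates of a bounded convex body. It can be taken to be a $C(K)$ space.}

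\bigskip

We do not know whether a space without uniformly bounded tilings can be constructed in ZFC alone. Our second theorem shows that one containing $\ell_1(\omega_1)$ and of density $\aleph_1$ cannot. Call a biorthogonal system $\{e_\xi;e_\xi^*\}_{\xi\in\Gamma}$ in $X$ a {\it $c_0$-system} if $\|e_\xi\|=1$ for all $\xi$ and $(e^*_\xi(x))_{\xi\in\Gamma}\in c_0(\Gamma)$ for all $x\in X$.

\bigskip

{\bf Theorem 2} \ {\it Let $X$ be a Banach space with a $c_0$-system of the same cardinality as $X$. Then $X$ has a uniformly bounded tiling.}

\bigskip

{\bf Corollary 2} \ {\it {\rm (a)} The statement ``every Banach space of density $\aleph_1$ that contains $\ell_1(\omega_1)$ has a uniformly bounded tiling'' is true under the continuum hypothesis and false under {\rm (H)}. Hence it is independent of ZFC.

{\rm (b)} Every Banach space is $1$-complemented in a Banach space with a uniformly bounded tiling. Hence, under {\rm (H)}, the existence of such a tiling does not pass to complemented subspaces.}

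\bigskip

The proof of Theorem 1 combines two ideas. The first is to count: a space of density $\aleph_1$ has room for only $\aleph_1$ tiles, so it suffices to find $\cc$ points no two of which lie in the same tile. Density below $\cc$ was used by Klee \cite[Prop.~3.3]{K1} to exclude pairwise disjoint convex tiles, and by C. A. De Bernardi, T. Russo, \c{S}. Sezgek and J. Somaglia \cite{DRSS} to exclude tilings of $\ell_1(\kappa)$ by balls; see also P. Koszmider and P. Szewczak \cite{KS}. Here the tiles may touch and may have any convex shape. Our points will be such that the midpoint of any two is interior to a tile containing neither.

The second idea is to use a space of small density that still has enough of the infinite disjoint sums available in $\ell_\infty$. Spaces in this spirit were used by C. Brech \cite{B} for the Grothendieck property. We select the sums by the standard fact that a non-meagre set of sequences agrees infinitely often with any prediction (cf.\ \cite{BJ}).

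The proof of Theorem 2 uses the transfinite slicing of \cite{FL}, Preiss's device \cite{P} of sorting points by the last constraint that they violate, and Klee's device \cite{K1} of reserving a new direction for each point.

\medskip

All spaces are real, $B_X$ is the closed unit ball of $X$, $\one_A$ is the indicator function of $A$, and $\N=\{0,1,2,\dots\}$.

\section{Proof of Theorem 1}

For $x\in\ell_\infty(\omega_1)$ and $\alpha<\omega_1$ put
\[
P_\alpha x=\one_{[0,\alpha)}\,x,\qquad T_\alpha x=x-P_\alpha x .
\]
The proof has four steps.

\bigskip

{\bf Step 1} \ We construct the space.

Consider a finite or infinite sequence of triples $(\beta_n,u_n,a_n)$, where $\beta_n<\omega_1$, $u_n\in\ell_\infty(\omega_1)$, $\|u_n\|<1$ and $a_n\in\N$. We associate with it the ordinals and vectors
\begin{equation}\label{blocks}
\alpha_0=0,\qquad \alpha_{n+1}=\max\{\alpha_n,\beta_n\},\qquad v_n=(P_{\alpha_{n+1}}-P_{\alpha_n})u_n .
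\end{equation}
The vectors $v_n$ are disjointly supported and have norm less than 1. Infinite sums of multiples of the $v_n$ are understood pointwise. The {\it basic sums} of an infinite sequence of triples are the vectors
\[
\sum\{v_n:\ a_n\equiv j \pmod k\},\qquad 0\le j<k .
\]
There are countably many of them, and they are bounded and countably supported.

Fix an independent family of $\aleph_1$ subsets of $\omega$. It gives functions $d_\gamma:\omega\to\{-1,1\}$, $\gamma<\omega_1$, any finitely many of which take all patterns of signs. We extend them by zero to $\omega_1$. They span an isometric copy of $\ell_1(\omega_1)$.

We define an increasing sequence $(D_\gamma)_{\gamma<\omega_1}$ of countable $\mathbb Q$-algebras of bounded, countably supported functions on $\omega_1$. Let $D_0=\{0\}$, and take unions at limit ordinals. Once $D_\gamma$ is defined, with $\gamma\ge1$, give the countably infinite set
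\[
\Lambda_\gamma=[0,\gamma)\times\{u\in D_\gamma:\|u\|<1\}\times\N
\]
the discrete topology. Then $\Lambda_\gamma^{\N}$ is homeomorphic to the irrationals, so by (H) we can fix a non-meagre set $\{r_{\gamma,\xi}:\xi<\omega_1\}\subset\Lambda_\gamma^{\N}$. For each $\gamma$, let $D_{\gamma+1}$ be the $\mathbb Q$-algebra generated by $D_\gamma$, $\one_{[0,\gamma)}$, $d_\gamma$ and the basic sums of the sequences $r_{\delta,\xi}$ with $1\le\delta\le\gamma$ and $\xi\le\gamma$.

Let $D=\bigcup_\gamma D_\gamma$, and let $X$ be the closure of $D$ in $\ell_\infty(\omega_1)$. Then $X$ is a closed subalgebra of density $\aleph_1$. It contains $\ell_1(\omega_1)$ and all the vectors $\one_{\{\alpha\}}$. Both $D$ and $X$ are invariant under every $P_\alpha$. Each $x\in X$ has countable support, so $P_\alpha x=x$ for all large $\alpha$.

Call the elements of $\Lambda=\bigcup_\gamma\Lambda_\gamma$ {\it letters}, and finite sequences of letters {\it words}. We need two properties of $X$.

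\medskip

(A) {\it For every map $\varphi$ from words to letters there is a sequence of letters $r=((\beta_n,u_n,a_n))_{n\in\N}$ such that $r(n)=\varphi(r|n)$ for infinitely many $n$, and $\sum_n w(a_n)v_n\in X$ for every periodic $w:\N\to\R$.}

\medskip

Here $r|n$ is the word formed by the first $n$ letters of $r$. The sets $\Lambda_\gamma$ are countable and form a continuous increasing chain. So there is a limit ordinal $\gamma<\omega_1$ such that $\varphi$ maps words over $\Lambda_\gamma$ into $\Lambda_\gamma$. The sequences $r\in\Lambda_\gamma^\N$ with $r(n)=\varphi(r|n)$ for infinitely many $n$ form a dense $G_\delta$ set, which must contain some $r_{\gamma,\xi}$. The basic sums of $r_{\gamma,\xi}$ belong to $D$, and $\sum_n w(a_n)v_n$ is a linear combination of them. This proves (A).

\medskip

(B) {\it For every $\psi\in X^*$ we have $\psi\circ T_\alpha=0$ for all large $\alpha$.}

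\medskip

Indeed, choose $x_n\in B_X$ with $\psi(x_n)\to\|\psi\|$, and let $\alpha$ be so large that $P_\alpha x_n=x_n$ for all $n$. If $u\in T_\alpha X$ and $\|u\|\le1$, then $\|x_n\pm u\|\le1$. Hence $\psi(x_n)+|\psi(u)|\le\|\psi\|$ for all $n$, and $\psi(u)=0$.

\bigskip

{\bf Step 2} \ Suppose, to get a contradiction, that $B_X$ is covered by a family of convex bodies with pairwise disjoint interiors, each of diameter less than 2. We call them tiles. Since $X$ has density $\aleph_1$, there are at most $\aleph_1$ tiles.

For $\alpha<\omega_1$, $f\in P_\alpha X$ and $\eta,s>0$, the open convex set
\[
Q(f,\alpha,\eta,s)=\{x\in X:\ \|P_\alpha x-f\|<\eta,\ \|T_\alpha x\|<s\}
\]
will be called a {\it box} with {\it centre} $f$ and {\it height} $s$. A box is always considered together with its four parameters. We shall repeatedly use the following fact, which is immediate from the form of the supremum norm:
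\begin{equation}\label{sub}
\begin{array}{l}
\mbox{if } x\in Q(f,\alpha,\eta,s),\ \beta\ge\alpha,\ P_\beta x=x \mbox{ and } 0<t\le s,\mbox{ then}\\[2pt]
Q(x,\beta,\eta',t)\subset Q(f,\alpha,\eta,s)\ \mbox{ for all small }\eta'>0 .
\end{array}
\end{equation}

For $x\in X$, let $\rho(x)$ be the supremum of the heights of the boxes with centre $x$ that are contained in a tile, with $\sup\emptyset=0$. Then $\rho(x)>0$ exactly when $x$ is interior to a tile $C$. In that case $C$ is unique and
\[
\rho(x)\le\tfrac12\operatorname{diam}C<1,
\]
because $Q(x,\beta,\eta,t)$ contains $x\pm t'\one_{\{\beta\}}$ for $0<t'<t$.

Call a box of height $s$ {\it free} if it is contained in $B_X$ and $\rho(x)<s$ for all its points $x$. We note three facts.
\begin{itemize}
\item The open unit ball $Q(0,0,1,1)$ is free.
\item A box contained in a free box of the same height is free.
\item No free box is contained in a tile, as one sees by evaluating $\rho$ at its centre.
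\end{itemize}

\medskip

{\bf Lemma} \ {\it Let $Q=Q(f,\alpha,\eta,s)$ be a free box, let $C'$ be a tile or the empty set, and let $0<\varepsilon<1$. There are a tile $C$ and a free box $Q(g,\beta,\delta,t)\subset Q$, with $\beta\ge\alpha$ and $t\le s$, such that

{\rm (i)} the closure of $Q(g,\beta,\delta,t)$ is disjoint from $C'$;

{\rm (ii)} $Q(g,\beta,\delta,(1-\varepsilon)t)\subset C$;

{\rm (iii)} $s^{-1}T_\alpha g\in D$.}

\medskip

{\it Proof.} If $C'=\emptyset$, put $Q_0=Q$ and $\beta_0=\alpha$. Otherwise, since $Q$ is free, there is $x_0\in Q\setminus C'$. Choose $\psi\in X^*$ with $\psi(x_0)>\sup\psi(C')$. By (B) there is $\beta_0\ge\alpha$ with $P_{\beta_0}x_0=x_0$ and $\psi\circ T_{\beta_0}=0$. On the box $Q_0=Q(x_0,\beta_0,\eta_0,s)$ we have $|\psi-\psi(x_0)|\le\|\psi\|\eta_0$. For small $\eta_0$, therefore, $Q_0\subset Q$ and the closure of $Q_0$ misses $C'$. In both cases $Q_0$ is free.

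The open set $Q_0\subset B_X$ meets a tile, hence the interior of that tile. So there is $x_1\in Q_0$ with $\rho(x_1)>0$. By (\ref{sub}) we can choose $\beta_1\ge\beta_0$ and $\eta_1$ such that the boxes
\[
Q_1(t)=Q(x_1,\beta_1,\eta_1,t),\qquad 0<t\le s,
\]
lie in $Q_0$. The box $Q_1(s)$ is free, whereas $Q_1(t)$ is not free for $t\le\rho(x_1)$. Put $q=1-\varepsilon/2$. Among the numbers $s,qs,q^2s,\dots$ there is then a number $t$ such that $Q_1(t)$ is free and $Q_1(qt)$ is not.

Choose $x_2\in Q_1(qt)$ with $\rho(x_2)\ge qt>(1-\varepsilon)t$. By the definition of $\rho$ and by (\ref{sub}), there are a tile $C$, an ordinal $\beta\ge\beta_1$ and $\delta>0$ such that $P_\beta x_2=x_2$ and
\[
Q(x_2,\beta,2\delta,(1-\varepsilon)t)\subset C,\qquad Q(x_2,\beta,2\delta,t)\subset Q_1(t).
\]
The set $(P_\beta-P_\alpha)D$ is contained in $D$ and is dense in $(P_\beta-P_\alpha)X$. So it contains a vector $u$ with $\|su-T_\alpha x_2\|<\delta$. Put $g=P_\alpha x_2+su$. Then $g\in P_\beta X$ and $\|g-x_2\|<\delta$, so (ii) and (iii) hold and $Q(g,\beta,\delta,t)\subset Q_1(t)\subset Q_0$. The last inclusions show that this box is free and satisfies (i). \ $\Box$

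\bigskip

{\bf Step 3} \ We use the Lemma to define a map $\varphi$ from words to letters.

A {\it string} is a finite sequence $\sigma=(\sigma(0),\dots,\sigma(|\sigma|-1))$ of zeros and ones. We order strings first by length and then lexicographically. For $a\in\N$, let $a(0),a(1),\dots$ be the binary digits of $a$, starting from the least significant. Put
\[
w_\sigma(a)=1-2^{-j}
\]
if $j<|\sigma|$ is the least index with $a(j)\ne\sigma(j)$, and $w_\sigma(a)=1$ if there is no such index. Each $w_\sigma:\N\to[0,1]$ is periodic and takes the value 1. Moreover
\begin{equation}\label{weights}
0\le w_\sigma-w_{\sigma i}\le 2^{-|\sigma|}\quad(i=0,1),\qquad
\tfrac12(w_{\sigma0}+w_{\sigma1})\le 1-2^{-|\sigma|-1}.
\end{equation}
To see this, suppose first that the digits of $a$ begin with $\sigma$. Then the two values $w_{\sigma0}(a),w_{\sigma1}(a)$ are $1$ and $1-2^{-|\sigma|}$, in some order. Otherwise both are equal to $w_\sigma(a)$, which is less than $1-2^{-|\sigma|}$.

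By recursion on the length $n$ of a word $r$, we define the letter $\varphi(r)$ and a {\it configuration} attached to $r$. The configuration consists of
\begin{itemize}
\item a finite set $F$ of strings such that every element of $\{0,1\}^\N$ begins with exactly one member of $F$;
\item a free box $Q_\sigma$ for each $\sigma\in F$, whose ordinal parameter is the ordinal $\alpha_n$ given by (\ref{blocks});
\item a tile $C_\tau$ for each proper initial segment $\tau$ of a member of $F$.
\end{itemize}
For the empty word, $F$ consists of the empty string, with the box $Q(0,0,1,1)$.

Suppose that the configuration of a word $r$ of length $n$ is given. Let $\sigma$ be the first member of $F$, and write $Q_\sigma=Q(f,\alpha_n,\eta,s)$. Apply the Lemma to $Q_\sigma$ with
\[
\varepsilon=2^{-|\sigma|-2},\qquad C'=C_{\sigma^-},
\]
where $\sigma^-$ is $\sigma$ without its last digit; if $\sigma$ is empty, take $C'=\emptyset$. Fix a tile $C$ and a box $Q(g,\beta,\delta,t)$ given by the Lemma. Choose $a$ with $w_\sigma(a)=1$, and put
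\[
\varphi(r)=(\beta,\ s^{-1}T_{\alpha_n}g,\ a).
\]
This is a letter, by (iii) and because $g\in Q_\sigma$.

Now append an arbitrary letter $(\beta_n,u_n,a_n)$ to $r$. The configuration of the longer word is obtained by the following two rules. Tiles that have already been assigned are kept.

\medskip

{\it Splitting.} If the new letter is $\varphi(r)$, then $\alpha_{n+1}=\beta$ and $sv_n=T_{\alpha_n}g$. In this case we put $C_\sigma=C$ and replace $\sigma$ in $F$ by $\sigma0$ and $\sigma1$. Both strings receive the free box $Q(g,\beta,\eta',t)$, where $\eta'>0$ is chosen so that
\begin{equation}\label{small}
\eta'\le\eta/2,\qquad 2\eta'<\min\{\delta,\varepsilon t\}.
\end{equation}

{\it Waiting.} Every member $\tau$ of $F$ that is not split stays in $F$. (This includes $\sigma$ if the new letter is not $\varphi(r)$.) Its box $Q_\tau=Q(f_\tau,\alpha_n,\eta_\tau,s_\tau)$ is replaced by
\[
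Q\big(f_\tau+s_\tau w_\tau(a_n)v_n,\ \alpha_{n+1},\ \eta'_\tau,\ s_\tau\big).
\]
The new centre belongs to $Q_\tau$, since $\|v_n\|<1$. By (\ref{sub}) we can choose $\eta_\tau'\le\eta_\tau/2$ so that the new box is contained in $Q_\tau$. It has the same height, so it is free.

\bigskip

{\bf Step 4} \ We find $\cc$ points of $B_X$ no two of which belong to the same tile.

Let $r$ be given by (A) for the map $\varphi$, and follow the configurations of the words $r|n$. Splitting occurs infinitely often and is always applied to the first member of $F$. Hence every string $\sigma$ is eventually split and receives a tile $C_\sigma$.

Fix $p\in\{0,1\}^\N$. Let $\sigma_n$ be the initial segment of $p$ that belongs to $F$ in the configuration of $r|n$. Let $Q_n=Q(f_n,\alpha_n,\eta_n,s_n)$ be its box, and put $w_n=w_{\sigma_n}$. By construction,
\[
Q_{n+1}\subset Q_n,\qquad s_{n+1}\le s_n\le1,\qquad \eta_{n+1}\le\eta_n/2,
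\]
and
\begin{equation}\label{centres}
f_{n+1}=f_n+h_n+s_nw_n(a_n)v_n,\qquad h_n\in X,\quad \|h_n\|<\eta_n .
\end{equation}
Here $h_n=0$ if $\sigma_n$ waits, and $h_n=P_{\alpha_n}g-f_n$ if $\sigma_n$ is split. Put
\[
z_n=f_n+s_n\sum_{m\ge n}w_n(a_m)v_m .
\]
By (A) we have $z_n\in X$. Since $P_{\alpha_n}z_n=f_n$ and $\|T_{\alpha_n}z_n\|\le s_n$, the point $z_n$ lies in the closure of $Q_n$. The vectors $v_m$ are disjointly supported, so (\ref{centres}) gives
\[
\|z_{n+1}-z_n\|\le\eta_n+(s_n-s_{n+1})+\|w_n-w_{n+1}\|_\infty .
\]
The right-hand side is summable. For the last term this follows from (\ref{weights}), since $\sigma_{n+1}$ is either $\sigma_n$ or $\sigma_n$ followed by one digit. Thus $(z_n)$ converges in norm to a point $x_p\in X$, which lies in the closure of every $Q_n$. In particular $x_p\in B_X$. Computing the limit coordinatewise from (\ref{centres}), we get for every $n$
\begin{equation}\label{limit}
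x_p=f_{n+1}+\sum_{m>n}h_m+\sum_{m>n}s_mw_m(a_m)v_m,\qquad \Big\|\sum_{m>n}h_m\Big\|\le2\eta_{n+1}.
\end{equation}

Suppose that $p$ begins with $\sigma i$. When $\sigma i$ is split, the Lemma is applied with $C'=C_\sigma$. So (i) gives
\begin{equation}\label{outside}
x_p\notin C_\sigma\quad\mbox{for every initial segment }\sigma\mbox{ of }p.
\end{equation}

Now let $p\neq p'$, say with $p$ beginning with $\sigma0$ and $p'$ beginning with $\sigma1$. Suppose that $\sigma$ is split by the letter $r(n)$, and let $\varepsilon,g,\beta,\delta,t,\eta'$ be the data of that splitting. For both $p$ and $p'$ the box $Q_{n+1}$ is $Q(g,\beta,\eta',t)$. For $m>n$, the coefficient of $v_m$ in (\ref{limit}) lies in $[0,tw_{\sigma0}(a_m)]$ for $p$, and in $[0,tw_{\sigma1}(a_m)]$ for $p'$. Since $2^{-|\sigma|-1}=2\varepsilon$, formulas (\ref{weights}) and (\ref{limit}) give
\[
\tfrac12(x_p+x_{p'})=g+h+y,\qquad \|h\|\le2\eta',\quad P_\beta y=0,\quad \|y\|\le(1-2\varepsilon)t .
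\]
By (\ref{small}), this midpoint belongs to $Q(g,\beta,\delta,(1-\varepsilon)t)$. By (ii), it is an interior point of $C_\sigma$.

If a tile $C$ contained both $x_p$ and $x_{p'}$, it would contain their midpoint. As $C$ is the closure of its interior, the interiors of $C$ and $C_\sigma$ would meet. Then $C=C_\sigma$, contrary to (\ref{outside}).

Every $x_p$ belongs to some tile, and different sequences $p$ require different tiles. So there are at least $\cc$ tiles. This contradicts $\aleph_1<\cc$. \ $\Box$

\section{Proof of Theorem 2}

Let $\kappa$ be the density of $X$, let $\{y_\beta:\beta<\kappa\}$ be dense in $X$, and for $\alpha\le\kappa$ let $X_\alpha$ be the closed linear span of $\{y_\beta:\beta<\alpha\}$. Let $\lambda\le\kappa$ be zero or a limit ordinal, and let $\theta>0$. We say that a convex body $R$ has {\it type} $(\lambda,\theta)$ if there is a finite-dimensional subspace $F$ such that
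\[
\dist(x,F+X_\lambda)\le\theta\qquad\mbox{for all }x\in R .
\]
The whole space has type $(\kappa,\theta)$ for every $\theta$. Again there are four steps. The $c_0$-system is used only in the third.

\bigskip

{\bf Step 1} \ {\it Let $R$ be a convex body and $K$ a closed convex set such that $R\cap K$ has nonempty interior. Then $R$ has a tiling that consists of $R\cap K$ and of tiles each of which lies in a half-space $\{g\ge\sup g(K)\}$, with $g\in X^*\setminus\{0\}$.}

\medskip

We define a decreasing transfinite sequence of convex bodies $R_\nu\supset R\cap K$. Start with $R_0=R$ and take intersections at limit ordinals. If $R_\nu\not\subset K$, choose an interior point $x$ of $R_\nu$ outside $K$, and $g\in X^*$ with $g(x)>m:=\sup g(K)$. Put
\[
S_\nu=R_\nu\cap\{g\ge m\},\qquad R_{\nu+1}=R_\nu\cap\{g\le m\}.
\]
The sequence decreases strictly, so it stops, and its last term is $R\cap K$. This set and the bodies $S_\nu$ form the required tiling.

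\bigskip

{\bf Step 2} \ {\it A body $R$ of type $(0,\theta)$ has a tiling by tiles of diameter at most $4\theta$.}

\medskip

We enlarge $F$ so that it contains an interior point of $R$, and translate that point to the origin. Choose a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $F$, with unit ball $E$. The sets
\[
K_j=\theta\sqrt j\,E+\theta B_X,\qquad j\in\N,
\]
are closed and convex, they increase with $j$, and they cover $R$. For each $j$, apply Step 1 to $R\cap K_{j+1}$ and $K_j$, and keep the tiles other than $R\cap K_j$. Together with $R\cap K_0$, which has diameter at most $2\theta$, these tiles form a tiling of $R$.

Let $S\subset K_{j+1}\cap\{g\ge\sup g(K_j)\}$ be one of them. Since $S$ has nonempty interior, $\sup g(K_{j+1})>\sup g(K_j)$, so $g$ does not vanish on $F$. Let $u\in F$ be the Euclidean unit vector at which $g|_E$ attains its maximum. Write a point of $S$ as $y+b$, with $y\in\theta\sqrt{j+1}\,E$ and $\|b\|\le\theta$. From $g(y+b)\ge\theta\sqrt j\,g(u)+\theta\|g\|$ we get $\langle y,u\rangle\ge\theta\sqrt j$. Hence
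\[
|y-\theta\sqrt j\,u|^2\le\theta^2(j+1)-2\theta^2j+\theta^2j=\theta^2 .
\]
So $S$ lies in the ball with centre $\theta\sqrt j\,u$ and radius $2\theta$.

\bigskip

{\bf Step 3} \ {\it Let $R$ have type $(\lambda,\theta)$ with $\lambda>0$, and let $\theta'>\theta$. Then $R$ has a tiling in which each tile has type $(\lambda',\theta')$ for some $\lambda'<\lambda$.}

\medskip

Fix an interior point $c$ of $R$, and enlarge $F$ so that $c\in F$. Choose $0<t<\theta'$ such that $c+tB_X$ lies in the interior of $R$, and then $L$ with $t(L-1)>\theta'$. For $\alpha\le\lambda$ put
\[
N_\alpha(x)=\dist(x,F+X_\alpha).
\]
This is nonincreasing in $\alpha$, and $N_\delta=\inf_{\alpha<\delta}N_\alpha$ at limit ordinals $\delta$.

For each $(\alpha,x)\in[0,\lambda)\times X$ choose $g_{\alpha,x}\in B_{X^*}$ that vanishes on $F+X_\alpha$ and satisfies $g_{\alpha,x}(x)=N_\alpha(x)$. There are $|X|$ such pairs, and $e^*_\xi(c)\neq0$ for only countably many $\xi$. So we can assign to the pairs distinct indices $\xi(\alpha,x)\in\Gamma$ with $e^*_{\xi(\alpha,x)}(c)=0$. We call the functionals
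\[
g_{\alpha,x}\pm Le^*_{\xi(\alpha,x)},\qquad x\in X,
\]
the {\it cuts of level $\alpha$}. All cuts vanish at $c$, and their norms are bounded, by the uniform boundedness principle. Taking $x=z$ and the appropriate sign, we see that
\begin{equation}\label{attained}
\mbox{for all } z\in X \mbox{ and }\alpha<\lambda,\mbox{ some cut $h$ of level $\alpha$ has } h(z)\ge N_\alpha(z).
\end{equation}
Order the cuts linearly, so that higher levels come first and each level is well ordered. Say that $z$ {\it violates} $h$ if $h(z)\ge\theta'$.

We claim that a point $z\in R$ that violates some cut violates a first one. It suffices to show that the set $A$ of levels at which $z$ violates a cut has a largest element. Suppose it has none. Then $\delta=\sup A\le\lambda$ is a limit ordinal that does not belong to $A$. For $\alpha\in A$, let $\xi_\alpha$ be the index of a cut of level $\alpha$ violated by $z$. Then
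\[
\theta'\le N_\alpha(z)+L|e^*_{\xi_\alpha}(z)|\qquad(\alpha\in A).
\]
The indices $\xi_\alpha$ are distinct, and every $\beta<\delta$ is exceeded by infinitely many $\alpha\in A$. As we have a $c_0$-system, it follows that $N_\beta(z)\ge\theta'$ for all $\beta<\delta$. Thus $N_\delta(z)\ge\theta'$. If $\delta=\lambda$, this contradicts the type of $R$. If $\delta<\lambda$, then $\delta\in A$ by (\ref{attained}), again a contradiction. The claim follows.

Consequently $R$ is the union of the closed convex sets
\begin{align*}
R_*&=\{z\in R:\ h(z)\le\theta'\mbox{ for all cuts }h\},\\
R_h&=\{z\in R:\ h(z)\ge\theta',\mbox{ and } h'(z)\le\theta'\mbox{ for all cuts $h'$ preceding }h\}.
\end{align*}
Any two of them are separated by a hyperplane $\{h=\theta'\}$. The point $c$ is interior to $R_*$. For $h=g_{\alpha,x}\pm Le^*_\xi$, consider the point $c\pm te_\xi$, with the same sign. There $h\ge t(L-1)>\theta'$, while every other cut is at most $t<\theta'$. Since the cuts are uniformly bounded, this point is interior to $R_h$. So we have a tiling of $R$.

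By (\ref{attained}), $N_0\le\theta'$ on $R_*$, so $R_*$ has type $(0,\theta')$. If $h$ has level $\alpha$, then all cuts of level $\alpha+1$ precede $h$, so $N_{\alpha+1}\le\theta'$ on $R_h$. Write $\alpha+1=\lambda'+k$, where $\lambda'<\lambda$ is zero or a limit ordinal and $k\in\N$. Adding $y_{\lambda'},\dots,y_\alpha$ to $F$, we see that $R_h$ has type $(\lambda',\theta')$.

\bigskip

{\bf Step 4} \ We show by transfinite induction on $\lambda$ that, whenever $\theta'>\theta>0$, every body of type $(\lambda,\theta)$ has a tiling by tiles of diameter at most $4\theta'$. For $\lambda=0$ this follows from Step 2. For $\lambda>0$, apply Step 3 with a number $\theta''\in(\theta,\theta')$, and then apply the inductive hypothesis to each tile. The case $\lambda=\kappa$, $R=X$ gives the theorem. \ $\Box$

\section{Proof of the Corollaries}

{\bf Corollary 1.} \ A uniformly bounded tiling can be rescaled so that all its tiles have diameter less than 2. Hence the space $X$ of Theorem 1 has none.

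The space $Y=X\oplus\R\one_{\omega_1}$ is a closed unital subalgebra of $\ell_\infty(\omega_1)$, so it is a $C(K)$ space of density $\aleph_1$. Suppose that $Y$ has a uniformly bounded tiling, and let $\psi\in Y^*$ have kernel $X$. There are at most $\aleph_1<\cc$ tiles, so some real number $t$ is not an endpoint of the interval $\psi(C)$ for any tile $C$. If a tile $C$ meets the hyperplane $H=\{\psi=t\}$, then so does its interior, and the interior of $C\cap H$ relative to $H$ is $H\cap\operatorname{int}C$. The nonempty sets $C\cap H$ therefore form a uniformly bounded tiling of $H$. This is impossible, because $H$ is a translate of $X$. \ $\Box$

\bigskip

{\bf Corollary 2.} \ (a) The statement is false under (H) by Theorem 1. Assume the continuum hypothesis, and let $X$ have density $\aleph_1$, so that $|X|=\aleph_1$. Let $(e_\xi)_{\xi<\omega_1}$ be unit vectors in $X$ equivalent to the basis of $\ell_1(\omega_1)$. Let $\mu$ be the Haar measure on $\{-1,1\}^{\omega_1}$, with coordinate functions $\pi_\xi$. Since $L_\infty(\mu)$ is injective, there is a bounded operator $U:X\to L_\infty(\mu)$ with $Ue_\xi=\pi_\xi$. Put
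\[
e^*_\xi(x)=\int\pi_\xi\,Ux\,d\mu .
\]
The functions $\pi_\xi$ are orthonormal, so by Bessel's inequality $\{e_\xi;e^*_\xi\}$ is a $c_0$-system. Theorem 2 applies.

(b) Given a Banach space $Y$, take an infinite set $\Gamma$ with $|\Gamma|^{\aleph_0}=|\Gamma|\ge|Y|$. The space $Y\oplus_\infty c_0(\Gamma)$ has cardinality $|\Gamma|$, and the unit vectors of $c_0(\Gamma)$ give a $c_0$-system in it. Theorem 2 applies again. \ $\Box$

\bigskip

{\bf Remark} \ The density $\aleph_1$ in Corollary 1 is the smallest possible. Indeed, let $X$ be separable, and let $(F_n)$ be an increasing sequence of finite-dimensional subspaces with dense union. The bodies $K_n=F_n+B_X$ cover $X$. Applying Step 1 of Section 3 to each pair $K_{n+1},K_n$, we obtain a tiling of $X$ by bodies of type $(0,1)$. Step 2 of that section refines it to a uniformly bounded tiling.

Theorem 2 gives no uniform lower bound on the inner radii of the tiles, so it does not produce normal tilings. It does restrict the possible counterexamples: a space $X$ without uniformly bounded tilings has no $c_0$-system of cardinality $|X|$. For the space of Theorem 1 this holds because its density is smaller than its cardinality. A counterexample of density $\cc$, if there is one, would have to lack such a system for a different reason.

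\end{document}
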